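\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,portrait]{geometry}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Orthogonal pairs, Erd\H{o}s numbers, and maximal lengths]{Orthogonal pairs, Erd\H{o}s numbers, and the maximal lengths of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schmutz Schaller's conjecture that, in dimensions $2$ to $8$, the densest lattice has a larger $k$-th distinct length than any other lattice of the same covolume. We prove the conjectured inequality in dimensions $3$ to $8$ for all $k\geqslant k_0$, where $k_0$ does not depend on the competing lattice, and we prove the same statement for the Leech lattice. In dimension $3$ some restriction on $k$ is necessary. In dimensions $4$ to $8$ we also treat $k\leqslant 3$, which leaves finitely many values of $k$ undecided. The proof rests on a lower bound for the number of distinct lengths that is uniform over all lattices of a given rank $n\geqslant 3$ and has the best possible exponents.
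\end{abstract}

\maketitle

\section{Introduction}

For a lattice $L$ in a Euclidean space, let
\[0<\ell_1(L)<\ell_2(L)<\ell_3(L)<\cdots\]
be the lengths of its non-zero vectors, listed \emph{without} multiplicity, and put
\[K_L(R)=\#\{k\geqslant 1\mid \ell_k(L)\leqslant R\}.\]
We write $V(L)$ for the covolume of $L$ in its real span, and $\cL_n$ for the set of isometry classes of lattices of rank $n$ and covolume $1$.

To maximize $\ell_1$ on $\cL_n$ is the lattice packing problem. For $2\leqslant n\leqslant 8$, let $\Lambda_n\in\cL_n$ be the rescaled copy of the root lattice $A_2,A_3,D_4,D_5,E_6,E_7$ or $E_8$. By theorems of Lagrange, Gauss, Korkine and Zolotareff, Blichfeldt and Vet\v{c}inkin (see \cite[Chapter 1]{CS99}), $\Lambda_n$ is the only maximizer of $\ell_1$. Schmutz Schaller \cite{Sch98} conjectured that these lattices have \emph{maximal lengths}, in the sense that
\begin{equation}\label{conj}
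	\ell_k(L)\overset{?}{<}\ell_k(\Lambda_n)\quad\text{for all }L\in\cL_n-\{\Lambda_n\}
\end{equation}
and every $k\geqslant 1$.

In the plane, Moree and te Riele \cite{MR04} proved the inequality for all $k$ when $L$ is the square lattice, and Moree and Osburn \cite{MO06} made the asymptotic comparison of $\Lambda_2$ with an arbitrary fixed lattice. Willging \cite{Wil08} showed that the conjecture is false for $n=3$. Indeed, the lattice $A_2\oplus A_1$ has determinant $6$ and squared lengths $2,4,6,8,10,14,\dots$, while $A_3$ has determinant $4$ and squared lengths $2,4,6,8,10,12,\dots$. Since $14/\sqrt[3]{6}>12/\sqrt[3]{4}$, the inequality \eqref{conj} fails at $k=6$.

The closest positive result for $n\geqslant 3$ is due to Conway and Sloane. To state it, let $\Gamma(L)$ be the subgroup of $\R$ generated by the numbers $|x|^2$ with $x\in L$. If $e_1,\dots,e_n$ is a basis of $L$, then $\Gamma(L)$ is generated by the $|e_i|^2$ and the $2e_i\cdot e_j$. We call $L$ \emph{arithmetic} if $\Gamma(L)$ is cyclic, and we then denote its positive generator by $g(L)$. For the other lattices we put $g(L)=0$ and $1/g(L)=\infty$. Let $\cE_n\subset\cL_n$ be the finite set of rescaled even lattices whose determinant is the least possible for an even lattice of rank $n$.

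\begin{thm}[Conway and Sloane {\cite{CS91}}]\label{CSthm}
	Let $n\geqslant 3$. For every arithmetic $L\in\cL_n$, the \emph{Erd\H{o}s number}
	\[E(L)=\lim_{R\to\infty}\frac{K_L(R)}{R^2}\]
	exists and is a positive real number. Among these lattices, $E(L)$ takes its least value exactly on $\cE_n$.
\end{thm}

Theorem \ref{CSthm} compares $\cE_n$ with one lattice $L$ at a time, and the range of $k$ in which it gives an inequality depends on $L$. For this reason it does not yield \eqref{conj} for any value of $k$. The dependence cannot be removed by continuity: the space $\cL_n$ is not compact, and $K_L(R)$ jumps when two lengths merge. Our main result removes it.

\begin{thm}\label{mainresult}
	For every $n\geqslant 3$ there are constants $k_0=k_0(n)$ and $\theta=\theta(n)>0$ such that
	\[\ell_k(L)\leqslant(1-\theta)\,\ell_k(L_0)\]
	for all $k\geqslant k_0$, all $L_0\in\cE_n$ and all $L\in\cL_n-\cE_n$.
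\end{thm}

Let $\Lambda_{24}$ denote the Leech lattice. Identifying $\cE_n$ in small dimensions gives:

\begin{cor}\label{maincor}
	If $3\leqslant n\leqslant 8$ or $n=24$, then \eqref{conj} is true for every $k\geqslant k_0(n)$.
\end{cor}

We deduce Theorem \ref{mainresult} from the following estimate. It says that a lattice with few distinct lengths in a \emph{single} large ball must be arithmetic, with $1/g(L)$ small.

\begin{thm}\label{uniformbound}
	Let $n\geqslant 3$ and $0<\eps<1$. There is a constant $c=c(n,\eps)>0$ such that
	\begin{equation}\label{uniform}
		K_L(R)\geqslant c\,R^2\min\Bigl\{\frac{1}{g(L)},\,R^{2/(n-1)}\Bigr\}^{1-\eps}
	\end{equation}
	for all $L\in\cL_n$ and all $R\geqslant\sqrt{n}$.
\end{thm}

Apart from $\eps$, neither term of the minimum can be improved. For the first term this is clear from $K_L(R)\leqslant R^2/g(L)$. For the second it is part of the next statement, which should be compared with $\ell_k(L_0)^2\asymp k$ for $L_0\in\cE_n$.

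\begin{cor}\label{nonarithmetic}
	Let $n\geqslant 3$. As $k\to\infty$, we have
	\[\sup\{\ell_k(L)^2\mid L\in\cL_n\text{ is not arithmetic}\}=k^{1-1/n+o(1)}.\]
\end{cor}

Our last result concerns the smallest values of $k$.

\begin{thm}\label{smallk}
	If $4\leqslant n\leqslant 8$, then \eqref{conj} is true for $k=2$ and $k=3$.
\end{thm}

These results fall short of the full conjecture. For $4\leqslant n\leqslant 8$ they leave the finitely many values $4\leqslant k<k_0(n)$ undecided, and we have not computed $k_0(n)$. The case $n=2$ is not treated here.

In Section \ref{PVOP}, we use the Cauchy--Schwarz inequality to bound $K_M(R)$, for a lattice $M$ of rank $3$, in terms of a sum over orthogonal pairs of vectors. This first step is the usual one in problems on distinct distances (see for instance \cite{GK15}). In Section \ref{RANK3}, we estimate that sum for all real lattices of rank $3$; for related uniform estimates on integral ternary forms, see Blomer \cite{Blo08}. In Section \ref{HIGHER}, we find a sublattice of rank $3$ that nearly preserves $g(L)$, and we prove Theorem \ref{uniformbound} and Corollary \ref{nonarithmetic}. Section \ref{DENSEST} contains the proofs of Theorem \ref{mainresult}, Corollary \ref{maincor} and Theorem \ref{smallk}.

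\section{Primitive vectors and orthogonal pairs}\label{PVOP}

Let $M$ be a lattice of rank $r$ with successive minima $\mu_1\leqslant\cdots\leqslant\mu_r$. We recall some facts from the geometry of numbers \cite{Cas97}, in which the implied constants depend only on $r$. Hadamard's inequality and Minkowski's second theorem give
\begin{equation}\label{minkowski}
	V(M)\leqslant\mu_1\cdots\mu_r\ll V(M).
\end{equation}
Moreover, $M$ has a \emph{reduced} basis, that is, a basis $e_1,\dots,e_r$ with
\begin{equation}\label{reduced}
	|e_i|\asymp\mu_i,\qquad |x_i|\ll\frac{|x|}{\mu_i}\quad\text{for all }x=x_1e_1+\cdots+x_re_r.
\end{equation}
Counting coordinates in such a basis, we get
\begin{equation}\label{ballcount}
	\#\{x\in M\mid|x|\leqslant T\}\asymp\prod_{i=1}^r\Bigl(1+\frac{T}{\mu_i}\Bigr),\qquad T>0.
\end{equation}
Below, $\sum^*$ denotes a sum over the primitive vectors of a lattice.

\begin{lem}\label{sums}
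	Let $M$ have rank $2$ or $3$, and let $T>0$. Then
	\begin{equation}\label{sum1}
		\sideset{}{^*}\sum_{|u|\leqslant T}\frac{1}{|u|\max\{|u|,\mu_2\}}\ll\frac{\log(2+T/\mu_2)}{\mu_1\mu_2}+\frac{T}{V(M)}.
	\end{equation}
	If $M$ has rank $2$, then the last term of \eqref{sum1} can be omitted, and
	\begin{equation}\label{sum2}
		\sideset{}{^*}\sum_{\mu_2\leqslant|v|\leqslant T}\frac{1}{|v|}\ll\frac{T}{V(M)}.
	\end{equation}
\end{lem}
\begin{proof}
	The vectors shorter than $\mu_2$ lie on one line. At most two of them are primitive, and these have length $\mu_1$. They contribute at most $2/(\mu_1\mu_2)$ to \eqref{sum1}.

	For $U\geqslant\mu_2$, the number of vectors with $U\leqslant|u|<2U$ is
	\[\ll\frac{U^2}{\mu_1\mu_2}+\frac{U^3}{V(M)}\]
	by \eqref{minkowski} and \eqref{ballcount}, where the second term is absent in rank $2$. Summing over $U=2^j\mu_2\leqslant T$ with $j\geqslant 0$ gives all the assertions.
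\end{proof}

From here until Proposition \ref{ternary}, $M$ has rank $3$ and $R\geqslant\mu_3$. We put
\[V=V(M),\qquad P=R^3/V.\]
Since each $R/\mu_i$ is at least $1$, it follows from \eqref{minkowski} that
\begin{equation}\label{Pbounds}
	1\leqslant\frac{R}{\mu_2}\leqslant\frac{R}{\mu_1}\leqslant\frac{R^2}{\mu_1\mu_2}\leqslant P.
\end{equation}
By \eqref{ballcount}, the balls of radii $R$ and $2R$ about the origin both contain $\asymp P$ vectors of $M$.

For a non-zero $u\in M$, the lattice $M_u=M\cap u^\perp$ has rank at most $2$. Let $\cU$ be the set of primitive $u\in M$ with $|u|\leqslant 2R$ for which $M_u$ contains two independent vectors of length at most $2R$. Define
\begin{equation}\label{defS}
	S=\sum_{u\in\cU}\frac{V}{|u|\,V(M_u)}.
\end{equation}
Both $P$ and $S$ are unchanged when $M$ and $R$ are scaled by the same factor.

\begin{pro}\label{CSbound}
	With this notation, we have
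	\[K_M(R)\gg\frac{P}{\log 2P+S}.\]
\end{pro}
\begin{proof}
	Let $J$ be the number of pairs $(x,y)\in M^2$ with $|x|=|y|\leqslant R$. The Cauchy--Schwarz inequality gives $(K_M(R)+1)J\gg P^2$. As $K_M(R)\geqslant 1$, it suffices to prove that
	\begin{equation}\label{Jbound}
		J\ll P(\log 2P+S).
	\end{equation}

	The map $(x,y)\mapsto(x-y,x+y)$ is injective. It sends the pairs counted by $J$ to pairs of orthogonal vectors of length at most $2R$. There are $O(P)$ such pairs in which one vector is zero. Every other one has the form $(iu,jv)$, where $u,v$ are primitive and orthogonal and $i,j$ are positive integers. For given $u$ and $v$, there are at most $4R^2/(|u||v|)$ choices of $(i,j)$. By symmetry we may suppose that $|u|\leqslant|v|$. Since $u$ and $v$ are independent, we then have $|v|\geqslant t(u):=\max\{|u|,\mu_2\}$. Hence
	\[J\ll P+R^2\sideset{}{^*}\sum_{|u|\leqslant 2R}\frac{1}{|u|}\sideset{}{^*}\sum_{\substack{v\in M_u\\ t(u)\leqslant|v|\leqslant 2R}}\frac{1}{|v|}.\]

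	If $u\notin\cU$, then the inner sum has at most two terms and is at most $2/t(u)$. If $u\in\cU$, then at most two terms come from vectors shorter than the second minimum of $M_u$, and \eqref{sum2} bounds the others by $O(R/V(M_u))$. Therefore
	\[J\ll P+R^2\sideset{}{^*}\sum_{|u|\leqslant 2R}\frac{1}{|u|\,t(u)}+PS.\]
	By \eqref{sum1} and \eqref{Pbounds}, the middle term is $O(P\log 2P)$. This proves \eqref{Jbound}.
\end{proof}

\section{The lattices of rank three}\label{RANK3}

We need two estimates for $S$. The first one is for arithmetic lattices and involves the divisor function $\tau$ of the determinant. It is too weak when the determinant is very large in terms of $P$. The second one covers that case, together with all the non-arithmetic lattices.

\subsection{The estimate for arithmetic lattices}

If $M$ is arithmetic, we put
\begin{equation}\label{defXd}
	X=\frac{R^2}{g(M)}\geqslant 1,\qquad d=\frac{8V^2}{g(M)^3}=\frac{8X^3}{P^2}.
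\end{equation}
The bilinear form $2x\cdot y/g(M)$ is integral on $M$ and has determinant $d$, so $d$ is a positive integer.

\begin{lem}\label{arithS}
	If $M$ is arithmetic, then $S\ll\tau(d)(\log 2X+P/X)$.
\end{lem}
\begin{proof}
	After scaling we may assume that $g(M)=1$, so that $X=R^2$. Choose a basis of $M$, and let $A$ be the matrix of $2x\cdot y$. Because $\Gamma(M)=\Z$, the greatest common divisor of the entries of $A$ is $1$ or $2$.

	For $u\in\cU$, let $c(u)$ be the positive generator of the group $\{2u\cdot x\mid x\in M\}$. The orthogonal projection of $M$ to the line $\R u$ has kernel $M_u$, and its image has spacing $c(u)/(2|u|)$. Thus $V=V(M_u)c(u)/(2|u|)$, and
	\[S=\sum_{u\in\cU}\frac{c(u)}{2|u|^2}.\]
	We have $Au\equiv 0\pmod{c(u)}$. Multiplying by the adjugate of $A$ gives $du\equiv 0\pmod{c(u)}$. Since $u$ is primitive, $c(u)$ divides $d$. It follows that
	\begin{equation}\label{Sdivisors}
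		S\leqslant\sum_{c\mid d}\ \sum_{\substack{u\in M(c)\\ 0<|u|\leqslant 2R}}\frac{c}{|u|^2},\qquad M(c)=\{x\in M\mid Ax\equiv 0\ (\mathrm{mod}\ c)\}.
	\end{equation}

	The first invariant factor of $A$ is $1$ or $2$, so $M(c)$ has index at least $c/2$ in $M$. Thus $V(M(c))\geqslant cV/2$. Also, $c$ divides $2|x|^2$ for every $x\in M(c)$, so all successive minima of $M(c)$ are at least $\sqrt{c/2}$. For $U\geqslant\sqrt{c/2}$, the estimates \eqref{minkowski} and \eqref{ballcount} now give
	\[\#\{x\in M(c)\mid|x|\leqslant 2U\}\ll\frac{U^2}{c}+\frac{U^3}{cV}.\]
	Hence the range $U\leqslant|u|<2U$ contributes $O(1+U/V)$ to the inner sum of \eqref{Sdivisors}. Summing over $U=2^j\sqrt{c/2}\leqslant 2R$ with $j\geqslant0$, we find that the inner sum is $O(\log 2X+R/V)$. Since $R/V=P/X$, the lemma follows.
\end{proof}

\subsection{The estimate for the remaining lattices}

Let $\cB$ be the real vector space of symmetric bilinear forms $B$ on $M\otimes\R$ such that
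\[B(u,v)=0\quad\text{whenever }u,v\in M,\ |u|,|v|\leqslant 2R\text{ and }u\cdot v=0.\]
It contains the inner product, so $\dim\cB\geqslant 1$.

\begin{lem}\label{dichotomy}
	If $\dim\cB=1$, then $M$ is arithmetic and $X\ll P^{12}$. If $\dim\cB\geqslant 2$, then $S\ll\log 2P$.
\end{lem}
\begin{proof}
	Suppose first that $\dim\cB=1$, and choose a reduced basis $e_1,e_2,e_3$ of $M$. By \eqref{reduced} and \eqref{Pbounds}, the vectors of length at most $2R$ have coordinates $O(P)$. Thus $\cB$ is defined by five independent linear equations in the six entries of a symmetric matrix, with integer coefficients of size $O(P^2)$. By Cramer's rule, it is spanned by an integer matrix with entries $O(P^{10})$. The Gram matrix of $M$ is therefore $s$ times such a matrix for some $s>0$. It follows that $\Gamma(M)\subset s\Z$, so $M$ is arithmetic and
	\[g(M)\geqslant s\gg P^{-10}|e_1|^2\geqslant P^{-10}\mu_1^2.\]
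	Together with \eqref{Pbounds}, this gives $X\ll P^{12}$.

	Now suppose that $\dim\cB\geqslant 2$. Then $\cB$ contains a form $\Phi x\cdot y$, where $\Phi$ is a self-adjoint operator that is not a scalar. For $u\in\cU$, the vector $\Phi u$ is orthogonal to two independent vectors of $u^\perp$. Hence $u$ is an eigenvector of $\Phi$. There are at most three eigenspaces, each of dimension at most $2$. We fix one of them, say $\Pi$, and bound the contribution of $\cU\cap\Pi$ to \eqref{defS}. Put $N=M\cap\Pi$.

	Every term of \eqref{defS} is at most $1$, because $|u|V(M_u)$ is the covolume of the sublattice $\Z u\oplus M_u$ of $M$. So the contribution is at most $2$ if $N$ has rank at most $1$.

	Assume that $N$ has rank $2$, with successive minima $\nu_1\leqslant\nu_2$, and let $u\in\cU\cap\Pi$. The sublattices $N$ and $M_u$ of $M$ both have rank $2$, and they span different planes. Hence $N\cap M_u=\Z u'$ for a primitive vector $u'$. Complete $u'$ to a basis $u',z$ of $M_u$. The vector $z$ lies in $M$ but not in $\Pi$, so its distance from $\Pi$ is at least $V/V(N)$. This shows that $V(M_u)\geqslant|u'|V/V(N)$, that is,
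	\[\frac{V}{|u|\,V(M_u)}\leqslant\frac{V(N)}{|u||u'|}.\]
	Let $y$ be the shorter of $u$ and $u'$, taking $y=u$ in case of a tie. Then $|y|\leqslant 2R$ and $|u||u'|\geqslant|y|\max\{|y|,\nu_2\}$. Since $u$ and $u'$ are orthogonal primitive vectors of a plane lattice, each $y$ comes from at most four vectors $u$. By \eqref{minkowski} and the rank $2$ case of \eqref{sum1}, the contribution of $\Pi$ is
	\[\ll V(N)\sideset{}{^*}\sum_{y\in N,\ |y|\leqslant 2R}\frac{1}{|y|\max\{|y|,\nu_2\}}\ll\log\Bigl(2+\frac{2R}{\nu_2}\Bigr).\]
	As $\nu_2\geqslant\mu_2$, this is $O(\log 2P)$ by \eqref{Pbounds}.
\end{proof}

The two lemmas combine into a bound that holds for every lattice of rank $3$.

\begin{pro}\label{ternary}
	Let $M$ be a lattice of rank $3$, let $R\geqslant\mu_3$, and put $P=R^3/V(M)$.
	\begin{enumerate}
		\item If $M$ is not arithmetic, then $K_M(R)\gg P/\log 2P$.
		\item If $M$ is arithmetic and $X,d$ are as in \eqref{defXd}, then for every $\delta>0$ we have
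		\[K_M(R)\gg_\delta\min\Bigl\{\frac{X}{\tau(d)},\,P^{1-\delta}\Bigr\}.\]
	\end{enumerate}
\end{pro}
\begin{proof}
	If $\dim\cB\geqslant 2$, then Proposition \ref{CSbound} and Lemma \ref{dichotomy} give $K_M(R)\gg P/\log 2P$, which is enough in both cases. Otherwise $M$ is arithmetic and $X\ll P^{12}$. Then $d\ll P^{34}$ by \eqref{defXd}, and $\log 2X\ll\log 2P$. Proposition \ref{CSbound} and Lemma \ref{arithS} yield
	\[K_M(R)\gg\frac{1}{\tau(d)}\min\Bigl\{X,\frac{P}{\log 2P}\Bigr\},\]
	and the divisor bound gives $\tau(d)\log 2P\ll_\delta P^\delta$.
\end{proof}

We will also use the following consequence in rank $2$. It is contained in the much deeper theorem of Guth and Katz \cite{GK15}, but is quickly derived here.

\begin{cor}\label{binary}
	Let $N$ be a lattice of rank $2$, let $R\geqslant\ell_1(N)$, and put $Y=R^2/V(N)$. Then $K_N(R)\gg Y/\log(2+Y)$.
\end{cor}
\begin{proof}
	Let $\nu_1\leqslant\nu_2$ be the successive minima of $N$. If $\nu_2>R$, then the multiples of a shortest vector show that
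	\[K_N(R)\geqslant\lfloor R/\nu_1\rfloor\gg R\nu_2/V(N)\geqslant Y.\]
	If $\nu_2\leqslant R$, choose $\rho$ with $R/2<\rho<R$ such that $\rho^2>R^2-\nu_1^2$ and $\rho^2/\nu_1^2\notin\Q$. The orthogonal sum $M=N\oplus\rho\Z$ is not arithmetic, its third minimum is at most $R$, and $Y\leqslant P\leqslant 2Y$. Its only vectors of length at most $R$ outside $N$ are $(0,\pm\rho)$. Hence $K_M(R)\leqslant K_N(R)+1\leqslant 2K_N(R)$, and Proposition \ref{ternary}(1) applies.
\end{proof}

\section{Passing to lattices of higher rank}\label{HIGHER}

The sublattice spanned by the first three vectors of a reduced basis of $L$ may be arithmetic even when $L$ is not. We therefore choose the third vector differently.

\begin{lem}\label{thirdvector}
	Let $e_1,\dots,e_n$ be a basis of a lattice $L$ of rank $n\geqslant 3$, and let $0<\delta<1$. There is a vector $w=w_1e_1+\cdots+w_ne_n$, with integers $1\leqslant w_i\ll_{n,\delta}1$, such that the rank $3$ lattice $M=\Z e_1+\Z e_2+\Z w$ has the following properties.
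	\begin{enumerate}
		\item If $L$ is not arithmetic, then $M$ is not arithmetic.
		\item If $L$ is arithmetic, then $g(L)\leqslant g(M)\ll_{n,\delta}g(L)^{1-\delta}|e_1|^{2\delta}$.
	\end{enumerate}
\end{lem}
\begin{proof}
	Put
	\[w(t)=\sum_{i=1}^nt^{2^i}e_i,\qquad f(t)=|w(t)|^2,\qquad D=\deg f=2^{n+1}.\]
	The integers $2^i+2^j$ with $i\leqslant j$ are distinct. Thus the coefficients of $f$ are the $|e_i|^2$, the $2e_i\cdot e_j$ with $i<j$, and zeros. In particular, they generate $\Gamma(L)$. We will take $w=w(t)$ for a bounded positive integer $t$.

	If $L$ is not arithmetic, then $f/|e_1|^2$ has an irrational coefficient. By interpolation, it takes an irrational value at one of $t=1,\dots,D+1$. This proves (1).

	If $L$ is arithmetic, we may scale it so that $g(L)=1$. Then $f\in\Z[t]$ has coprime coefficients, and $a=|e_1|^2$ is a positive integer. Let
	\[T=\lceil D/\delta\rceil>D,\qquad\Delta=\prod_{1\leqslant s<t\leqslant T}(t-s).\]
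	Suppose that a prime power $p^j$ divides $D+1$ of the integers $f(1),\dots,f(T)$. By Cramer's rule, it divides the product of each coefficient of $f$ with the corresponding Vandermonde determinant. That determinant divides $\Delta$, so $p^j\mid\Delta$. Hence, for each prime $p$, we have $v_p(f(t))\leqslant v_p(\Delta)$ for all but at most $D$ of the integers $1\leqslant t\leqslant T$. Consequently,
	\[\prod_{t=1}^T\gcd(a,f(t))\quad\text{divides}\quad a^D\Delta^T.\]
	Thus some $t\leqslant T$ satisfies $\gcd(a,f(t))\leqslant\Delta a^{\delta}$. For this $t$, the positive integer $g(M)$ divides $\gcd(a,f(t))$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniformbound}]
	We use induction on $n$. All implied constants depend only on $n$ and $\eps$. Let $\lambda_1\leqslant\cdots\leqslant\lambda_n$ be the successive minima of $L$, and write $g=g(L)$. By Minkowski's first theorem,
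	\begin{equation}\label{gbound}
		g\leqslant\lambda_1^2\leqslant n.
	\end{equation}
	In particular $K_L(R)\geqslant 1$, so we may assume that $R$ is large in terms of $n$ and $\eps$.

	Choose a reduced basis $e_1,\dots,e_n$, and let $w$ and $M$ be given by Lemma \ref{thirdvector} with $\delta=\eps/n$. There is a constant $C=C(n,\eps)\geqslant 1$ such that $e_1,e_2$ and $w$ have length at most $C\lambda_n$.

	Suppose first that $C\lambda_n\leqslant R$, so that Proposition \ref{ternary} applies to $M$. By \eqref{minkowski}, we have
	\[\lambda_1\lambda_2\leqslant(\lambda_1\cdots\lambda_{n-1})^{2/(n-1)}\ll\lambda_n^{-2/(n-1)},\]
	and therefore
	\begin{equation}\label{VM}
		V(M)\ll\lambda_1\lambda_2\lambda_n\ll\lambda_n^{(n-3)/(n-1)}.
	\end{equation}
	Since $\lambda_n\leqslant R$, this gives $P=R^3/V(M)\gg R^{2n/(n-1)}$. By the choice of $\delta$,
	\begin{equation}\label{Pterm}
		P^{1-\delta}\gg R^2\bigl(R^{2/(n-1)}\bigr)^{1-\eps}.
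	\end{equation}
	If $L$ is not arithmetic, then \eqref{uniform} follows from \eqref{Pterm} and Proposition \ref{ternary}(1), because $K_L(R)\geqslant K_M(R)$.

	If $L$ is arithmetic, then Lemma \ref{thirdvector} and \eqref{gbound} give $g\leqslant g(M)\ll g^{1-\delta}$. Moreover, $\lambda_n\ll\lambda_1^{-(n-1)}\leqslant g^{-(n-1)/2}$, so \eqref{VM} shows that
	\[d=\frac{8V(M)^2}{g(M)^3}\ll g^{-(n-3)}g^{-3}=g^{-n}.\]
	The divisor bound now gives $\tau(d)\ll g^{-\delta}$. Since $g\ll 1$ and $2\delta\leqslant\eps$, we obtain
	\begin{equation}\label{Xterm}
		\frac{X}{\tau(d)}\gg R^2g^{-(1-2\delta)}\gg R^2g^{-(1-\eps)}.
	\end{equation}
	Now \eqref{uniform} follows from \eqref{Pterm}, \eqref{Xterm} and Proposition \ref{ternary}(2).

	Suppose next that $C\lambda_n>R$. The sublattice $L'=\Z e_1+\cdots+\Z e_{n-1}$ satisfies
	\[V(L')\ll\lambda_1\cdots\lambda_{n-1}\ll 1/\lambda_n\ll 1/R.\]
	When $L'$ is scaled to covolume $1$, the radius $R$ becomes
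	\[R'=R\,V(L')^{-1/(n-1)}\gg R^{n/(n-1)},\]
	which exceeds $\sqrt{n}$ because $R$ is large. If $n=3$, then Corollary \ref{binary} gives
	\[K_{L'}(R)\gg R'^2/\log(2+R'^2)\gg R^{3-\eps}.\]
	If $n\geqslant 4$, then we apply the theorem in rank $n-1$. The minimum in \eqref{uniform} is bounded below by \eqref{gbound}, so
	\[K_{L'}(R)\gg R'^2\gg R^{2+2/(n-1)}.\]
	In both cases \eqref{uniform} follows from $K_L(R)\geqslant K_{L'}(R)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonarithmetic}]
	If $L\in\cL_n$ is not arithmetic, then Theorem \ref{uniformbound} gives $K_L(R)\gg_{n,\eps}R^{2n/(n-1)-\eps}$ for $R\geqslant\sqrt{n}$. This proves the upper bound.

	For the lower bound, define $R>0$ by $R^2(2R)^{2/(n-1)}=k$. Choose $\rho$ with $R<\rho<2R$ such that $\rho^{2n/(n-1)}$ is irrational, and take the orthogonal sum
	\[L=\rho^{-1/(n-1)}\Z^{n-1}\oplus\rho\Z.\]
	This lattice has covolume $1$ and is not arithmetic. Its vectors of length at most $R$ lie in the first summand, so $K_L(R)\leqslant R^2\rho^{2/(n-1)}<k$. Hence $\ell_k(L)^2>R^2\gg k^{1-1/n}$.
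\end{proof}

\section{The comparison with the densest lattices}\label{DENSEST}

Theorem \ref{uniformbound} leaves only finitely many lattices to be compared with $\cE_n$, and Theorem \ref{CSthm} deals with these.

\begin{proof}[Proof of Theorem \ref{mainresult}]
	Let $E_0$ be the common Erd\H{o}s number of the lattices in $\cE_n$. Let $c=c(n,1/2)$ be as in Theorem \ref{uniformbound}, and choose $\eta>0$ with $c\eta^{-1/2}\geqslant 2E_0$. For $R\geqslant\max\{\sqrt{n},\eta^{-(n-1)/2}\}$, we have
	\begin{equation}\label{smallg}
		K_L(R)\geqslant 2E_0R^2\quad\text{for all }L\in\cL_n\text{ with }g(L)\leqslant\eta.
	\end{equation}

	If $g(L)>\eta$, then $\sqrt{2/g(L)}\,L$ is an even integral lattice of determinant $(2/g(L))^n<(2/\eta)^n$. By the finiteness of class numbers, there are only finitely many such $L\in\cL_n$. By Theorem \ref{CSthm}, there is a $\kappa$ with $0<\kappa<1/3$ such that $E(L)\geqslant(1+3\kappa)E_0$ for each of them that is not in $\cE_n$. Combining this with \eqref{smallg}, we find an $R_0=R_0(n)$ such that
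	\begin{equation}\label{comparison}
		K_L(R)\geqslant(1+2\kappa)E_0R^2,\qquad K_{L_0}(R)\leqslant(1+\kappa)E_0R^2
	\end{equation}
	for all $R\geqslant R_0$, all $L\in\cL_n-\cE_n$ and all $L_0\in\cE_n$.

	Define $R_k>0$ by $(1+2\kappa)E_0R_k^2=k$. Choose $k_0$ so large that $R_{k_0}\geqslant R_0$ and $\ell_{k_0}(L_0)\geqslant R_0$ for every $L_0\in\cE_n$. Let $k\geqslant k_0$. The first inequality in \eqref{comparison} gives $\ell_k(L)\leqslant R_k$, and the second gives $k\leqslant(1+\kappa)E_0\ell_k(L_0)^2$. Therefore
	\[\ell_k(L)^2\leqslant\frac{1+\kappa}{1+2\kappa}\,\ell_k(L_0)^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
	Let $3\leqslant n\leqslant 8$. The root lattice similar to $\Lambda_n$ is even, and its least squared length is $2$. An even lattice of rank $n$ and least determinant thus gives a packing that is at least as dense. By the uniqueness of the densest lattice, $\cE_n=\{\Lambda_n\}$, and Theorem \ref{mainresult} gives the result.

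	The set $\cE_{24}$ consists of the even unimodular lattices of rank $24$. Each $L\neq\Lambda_{24}$ among them has a root system of rank $24$ \cite[Chapters 16 and 18]{CS99}. The Dynkin diagram is a forest on $24$ vertices, so $L$ contains four pairwise orthogonal roots. By the four squares theorem, $\ell_k(L)^2=2k$. The Leech lattice is even and has no roots, so $\ell_k(\Lambda_{24})^2\geqslant 2k+2$. The lattices outside $\cE_{24}$ are covered by Theorem \ref{mainresult}.
\end{proof}

It remains to treat $k=2$ and $k=3$. Here we remove the shortest vectors by passing to a sublattice of small index, and then use the preceding value of $k$.

\begin{proof}[Proof of Theorem \ref{smallk}]
	Put $q(x)=|x|^2/\ell_1(\Lambda_n)^2$, and let $q_1(L)<q_2(L)<\cdots$ be the non-zero values of $q$ on a lattice $L$. The root lattice similar to $\Lambda_n$ is even and contains $D_4$, so $q_j(\Lambda_n)=j$ for $j\leqslant 3$. By scaling, the truth of \eqref{conj} for $k=j$ implies that
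	\begin{equation}\label{indexbound}
		q_j(L')\leqslant j\,m^{2/n}\leqslant j\sqrt{m}
	\end{equation}
	for every lattice $L'$ of rank $n\geqslant4$ and covolume $m\geqslant 1$.

	Let $L\in\cL_n-\{\Lambda_n\}$, and put $a=q_1(L)<1$. We call $v\in L$ \emph{minimal} if $q(v)=a$. Two independent minimal vectors $v,w$ form a basis of $L\cap(\R v+\R w)$, so they are part of a basis of $L$. We always choose the sign of $w$ so that $v\cdot w\geqslant 0$. Then
	\begin{equation}\label{parallelogram}
		q(v-w)+q(v+w)=4a,\qquad a\leqslant q(v-w)\leqslant 2a\leqslant q(v+w)\leqslant 3a.
	\end{equation}

	Suppose that $q_2(L)\geqslant 2$. For independent minimal $v,w$, we have $q(v-w)<2$ by \eqref{parallelogram}, so $q(v-w)=a$. Thus any two independent minimal vectors have inner product $\pm\ell_1(L)^2/2$. No vector can have such an inner product with each of $v$, $w$ and $v-w$. Hence the minimal vectors are either $\pm v$, or $\pm v,\pm w,\pm(v-w)$. Choose a homomorphism $L\to\Z/3\Z$ with $v\mapsto 1$ and, in the second case, $w\mapsto-1$. Its kernel $L'$ has covolume $3$ and contains no minimal vector. By \eqref{indexbound} with $j=1$, we get $2\leqslant q_1(L')\leqslant\sqrt{3}$, which is false. This proves the case $k=2$.

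	We now know that $b=q_2(L)<2$. Suppose that $q_3(L)\geqslant 3$, so that $a$ and $b$ are the only non-zero values below $3$. Let $v,w$ be independent minimal vectors, if there are any. By \eqref{parallelogram}, we have $a<q(v+w)<3$, so $q(v+w)=b\leqslant 3a$. The value $q(2v)=4a$ is then different from $a$ and $b$, and so $4a\geqslant 3$. It follows that $b<2<3a$ and $q(v-w)=4a-b>a$. Hence $q(v-w)=b=2a$, and $v$ is orthogonal to $w$.

	Three independent minimal vectors would thus be pairwise orthogonal. Their sum would have the value $3a$, which is below $3$ and different from $a$ and $b=2a$. So the minimal vectors are either $\pm v$, or $\pm v,\pm w$. Choose a homomorphism $L\to\Z/2\Z$ that sends all of them to $1$. Its kernel $L'$ has covolume $2$, and $q$ takes at most one non-zero value below $3$ on $L'$. By \eqref{indexbound} with $j=2$, we get $3\leqslant q_2(L')\leqslant 2\sqrt{2}$, which is false. This proves the case $k=3$.
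\end{proof}

\section{Some remarks}

The distinct non-zero eigenvalues of the Laplacian on the flat torus $\R^n/L$ are $4\pi^2\ell_k(L^*)^2$, where $L^*$ is the dual lattice. For $3\leqslant n\leqslant 8$ and $n=24$, Corollary \ref{maincor} therefore identifies the flat torus of volume $1$ with the largest $k$-th distinct eigenvalue, for all large $k$.

The lattices that attain the exponent in Corollary \ref{nonarithmetic} degenerate as $k$ grows. For a \emph{fixed} non-arithmetic lattice $L$ of rank $n\geqslant 3$, Lemma \ref{thirdvector} and Proposition \ref{ternary} give the stronger bound $K_L(R)\gg_L R^3/\log R$ for large $R$. The example $\Z^{n-1}\oplus\sqrt[4]{2}\,\Z$ shows that the exponent $3$ cannot be increased.

The constants in Theorem \ref{uniformbound} are effective, but we have made no effort to keep them small. To decide \eqref{conj} for the remaining values of $k$, one would probably need a sharper explicit form of Proposition \ref{ternary} together with a computer search. We know of no counterexample in dimensions $4$ to $8$.

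\end{document}
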